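\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\title{Itzykson--Zuber integrals in all scalings at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{abstract}
We estimate the Itzykson--Zuber integral of two $N\times N$ matrices, one of rank $M$, for every $\beta>0$ and with no assumption on the rank, the norms or the spectra. Its logarithm is given by the Guionnet--Zeitouni functional of the two spectral measures up to an error $O(M\log N)$, and this order is optimal for $\beta\neq2$. For $M\le N/2$ it is also a sum of $M$ rank one terms, and we find the optimal order of the error in that formula. Thus the theorems of Collins--\'Sniady, Husson--Ko and Guionnet--Zeitouni become quantitative and uniform.
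\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $A,B$ be self-adjoint $N\times N$ matrices with eigenvalues $a=(a_1\ge\dots\ge a_N)$, $b=(b_1\ge\dots\ge b_N)$ and spectral measures $\mu_A,\mu_B$. Throughout the paper $\theta=\beta/2$. The Itzykson--Zuber integral is
$$I_N^{(\beta)}(A,B)=\int e^{\theta N\operatorname{Re}\Tr UAU^{*}B}\,dU,$$
where the entries are real, complex or quaternionic for $\beta=1,2,4$ respectively, and $dU$ is the Haar measure of the corresponding unitary group. (The factor $\theta$ is absent in \cite{CS}.)

The definition extends to every $\beta>0$. Let $s_{ij}$ exchange two coordinates of $\R^N$. The Dunkl kernel $E_\theta(y,x)$ is the analytic solution of
\begin{equation}\label{dunkl}
\Big(\partial_{x_i}+\theta\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}\Big)E_\theta(y,x)=y_iE_\theta(y,x),\qquad E_\theta(y,0)=1 .
\end{equation}
Let $\Omega(a)$ be the set of distinct rearrangements of $a$, and put
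$$F_\theta(a,x)=\frac1{|\Omega(a)|}\sum_{\omega\in\Omega(a)}E_\theta(\theta\omega,x),\qquad I_N^{(\beta)}(A,B)=F_\theta(Na,b).$$
For $\beta=1,2,4$ this is the integral above.

Two scalings have been studied. In the first one both matrices have full rank. Confirming a prediction of Matytsin \cite{Mat}, Guionnet and Zeitouni \cite{GZ} proved that if the norms are bounded and $\mu_{A_N}\to\mu$, $\mu_{B_N}\to\nu$ weakly, then the limit
\begin{equation}\label{GZ}
\tilde I(\mu,\nu)=\lim_{N\to\infty}N^{-2}\log I_N^{(2)}(A_N,B_N)
\end{equation}
exists, and that for $\beta=1$ the limit is $\tilde I/2$. Other values of $\beta$ are considered in \cite{HM}, and a convergent numerical scheme for $\tilde I$ is given in \cite{MM}.

In the second scaling the rank $M$ of $A$ is $o(N)$. The answer involves the following function, which was found for $M=1$ by Guionnet and Ma\"\i da \cite{GM}.

\begin{definition}
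For $t\neq0$, $\lambda\in\R$ and a compactly supported probability measure $\nu$, let
$$J(t,\lambda,\nu)=\inf_z\Big\{tz-1-\int\log\big(t(z-x)\big)\,d\nu(x)\Big\},$$
where $z$ is subject to $t(z-x)>0$ for all $x\in\{\lambda\}\cup\operatorname{supp}\nu$.
\end{definition}

For small $t$ this is $\int_0^tR_\nu$, where $R_\nu$ is the $R$-transform. Assume that the norms are bounded, $M=o(N)$ and $\mu_{B_N}\to\nu$. Then, for $\beta=1,2$,
\begin{equation}\label{HK}
\frac1{MN}\log I_N^{(\beta)}(A_N,B_N)=\frac{\theta}{M}\sum_{i:\,a_i\ne0}J(a_i,b_i,\nu)+o(1).
\end{equation}
Collins and \'Sniady \cite{CS} proved this when $B_N$ has no outliers. Outliers were allowed by Guionnet and Husson \cite{GH} for fixed $M$, and by Husson and Ko \cite{HK} for all $M=o(N)$.

None of these results comes with a rate. Finer expansions are known for matrices of small norm, in rank one \cite{Hu} and in full rank \cite{No}. Our main result is one inequality which covers both scalings and has no hypotheses.

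Let $m_1,m_2,\dots$ be the multiplicities of the eigenvalues of $A$, and put $\Ent(a)=\sum_rm_r\log(N/m_r)$. If $A$ has rank $M$, then
$$\log|\Omega(a)|\le\Ent(a)\le M\log(eN).$$
The letter $C$ denotes absolute constants, and $C_\beta$ depends only on $\beta$.

\begin{theorem}\label{main}
For all $\beta>0$, all $N$, and all $A,B$, where $A$ has rank $M$,
\begin{equation}\label{maineq}
\Big|\log I_N^{(\beta)}(A,B)-\frac\beta2N^2\,\tilde I(\mu_A,\mu_B)\Big|\le C(1+\beta)\,\Ent(a)\le C(1+\beta)\,M\log(eN).
\end{equation}
\begin{itemize}
\item If the non-zero eigenvalues of $A$ are simple, the supremum over $B$ of the left-hand side is at least $\frac14|\beta-2|\,M\log N-C_\beta M$.
\item For $\beta=2$ one has moreover $\log I_N^{(2)}(A,B)\le N^2\tilde I(\mu_A,\mu_B)+M/4$.
\end{itemize}
\end{theorem}

So $\tilde I$ determines $(MN)^{-1}\log I_N^{(\beta)}$ up to $O(\log N/N)$, uniformly from $M=1$ to $M=N$. Next we determine the error in \eqref{HK}.

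\begin{theorem}\label{small}
Let $A$ have rank $M$, with $1\le M\le N/2$. Let $Z=\{j:a_j=0\}$ and $\nu=|Z|^{-1}\sum_{j\in Z}\delta_{b_j}$. For all $\beta>0$ and all $B$,
$$\Big|\log I_N^{(\beta)}(A,B)-\frac\beta2N\sum_{i\notin Z}J(a_i,b_i,\nu)\Big|\le C(1+\beta)\,M^2\log\frac{N(2+\|A\|\|B\|)}{M}.$$
For $\beta=2$ this order is attained for all such $M,N$ and every value of $\|A\|\|B\|$ above an absolute constant.
\end{theorem}

This gives \eqref{HK} for every $\beta>0$. Indeed, under the assumptions of \eqref{HK} the measure $\nu$ of Theorem \ref{small} can be replaced by its limit, since keeping $z$ at distance $\varepsilon$ from the boundary of its range changes $J$ by at most $\varepsilon|t|$. The error remains $o(MN)$ even when the norms are as large as $e^{o(N/M)}$.

Both theorems rest on a sharp comparison between different values of $\beta$. For $x\in\R^N$ let $H(x)$ be the symmetric operator on $\R^{\Omega(a)}$ given by
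$$(H(x)\psi)(\omega)=\ip{\omega}{x}\psi(\omega)+\sum_{i<j}\big(\psi(s_{ij}\omega)-\psi(\omega)\big).$$
Let $\lambda(x)$ be its largest eigenvalue. With $\phi(s)=\Gamma(s)e^ss^{-s}$, put
$$W(a,x)=\int_0^1\lambda(tx)\,\frac{dt}t,\qquad c_\theta(a)=\frac{\prod_{j\le N}\phi(j\theta)}{\prod_r\prod_{j\le m_r}\phi(j\theta)} .$$

\begin{theorem}\label{sandwich}
For all $\theta>0$ and $a,x\in\R^N$,
$$c_\theta(a)\,e^{\theta W(a,x)}\le F_\theta(a,x)\le e^{\theta W(a,x)} .$$
For each $\theta$ and $a$ both constants are the best possible, and $|\Omega(a)|^{-1}\le c_\theta(a)\le|\Omega(a)|^{-1/2}$.
\end{theorem}

Two-sided bounds for $F_\theta$ by an elementary function, with constants depending on $N$, are due to Graczyk and Sawyer \cite{GS}. Our upper bound refines an energy estimate of de Jeu \cite{dJ}. The use of Dyson's Brownian motion in this subject goes back to \cite{GZ}, and the interlacing step in the proof of Theorem \ref{small} is taken from \cite{CS}.

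\section{Proof of the main result}

Let $\Cc=\{x\in\R^N:x_1\ge\dots\ge x_N\}$, $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $\Phi=\log F_1$. The \emph{blocks} of $a\in\Cc$ are the maximal sets of indices on which $a$ is constant. We put $M_0=N-\max_rm_r$. Then $M_0\le M$ and $M_0\log2\le\Ent(a)$. We say that $x\to\infty$ \emph{along} $a$ if $x\in\Cc$ and $x=ta+o(t)$ with $t\to\infty$. We use the following standard facts.

(a) \cite{Op,Ro} The kernel is analytic in both variables, $E_\theta(y,x)=E_\theta(x,y)=E_\theta(\sigma y,\sigma x)$ for every permutation $\sigma$, and $E_\theta(ty,x)=E_\theta(y,tx)$. The function $E_\theta(y,\cdot)$ is the Laplace transform of a probability measure on the convex hull of $\Omega(y)$. In particular $F_\theta(a,\cdot)$ is log-convex, and $F_\theta(a,x)\le e^{\theta\ip ax}$ for $a,x\in\Cc$. It satisfies $L_\theta F_\theta=\theta^2|a|^2F_\theta$, where
$$L_\theta=\sum_i\partial_i^2+2\theta\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.$$
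For a smooth symmetric function $w$ we have
\begin{equation}\label{Q}
\frac{L_\theta e^{\theta w}}{\theta^2e^{\theta w}}=Q(w)+\frac1\theta\sum_i\partial_i^2w,\qquad Q(w):=|\nabla w|^2+2\sum_{i<j}\frac{\partial_iw-\partial_jw}{x_i-x_j}.
\end{equation}

(b) \cite{RV} The operator $L_\theta$ generates a diffusion $X$ in $\Cc$, whose norm is a Bessel process up to a linear change of time. Its transition density is
$$p_t(x,y)=\mathrm{const}\cdot t^{-N/2-\theta N(N-1)/2}\,e^{-(|x|^2+|y|^2)/4t}\,F_\theta\Big(\frac x\theta,\frac y{2t}\Big)\Delta(y)^{2\theta}.$$

(c) \cite{GK,Cu} Let $x$ be strictly decreasing and $a'=(a_2,\dots,a_N)$. Then
\begin{equation}\label{branch}
F_\theta(a,x)=\int e^{\theta a_1(\sum x_i-\sum y_j)}F_\theta(a',y)\;\frac{\Gamma(N\theta)}{\Gamma(\theta)^N}\frac{\Delta(y)\prod_{i,j}|x_i-y_j|^{\theta-1}}{\Delta(x)^{2\theta-1}}\,dy .
\end{equation}
The integral is over $y=(y_2,\dots,y_N)$ with $x_j<y_j<x_{j-1}$, which we write $y\prec x$. The two fractions together form a probability density, the Dixon--Anderson density.

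(d) The Harish-Chandra formula reads $\det(e^{a_ix_j})=F_1(a,x)\Delta(a)\Delta(x)/\prod_{j<N}j!$. If $a$ is strictly decreasing and $\beta=2$, the spectra $y^1\prec\dots\prec y^N=a$ of the corners of $UAU^*$ form a uniformly distributed Gelfand--Tsetlin pattern \cite{Ba}.

We first check the bounds on $c_\theta$. Since $\log s-\frac1s<\frac{\Gamma'}{\Gamma}(s)<\log s-\frac1{2s}$, the function $s\phi(s)$ increases and $\sqrt s\,\phi(s)$ decreases; the latter tends to $\sqrt{2\pi}$. List the indices in the numerator and in the denominator of $c_\theta$ in increasing order, and match them. This writes $c_\theta$ as a product of ratios $\phi(j\theta)/\phi(i\theta)$ with $i\le j$, each lying between $i/j$ and $\sqrt{i/j}$. Hence
\begin{equation}\label{cbounds}
|\Omega(a)|^{-1}\le c_\theta(a)\le|\Omega(a)|^{-1/2},\qquad \big|\log c_\theta(a)+\tfrac12\log|\Omega(a)|\big|\le C_\beta M_0 .
\end{equation}
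For the last bound, cancel the factors of the largest block first.

We need four lemmas. The first one describes $F_\theta$ at infinity; for strictly decreasing $a$ compare \cite{RdJ}. For $a,x\in\Cc$ let
$$S_\theta(a,x)=\frac{K_\theta(a)\,e^{\theta\ip ax}}{\prod_{a_i>a_j}\big(\theta(a_i-a_j)(x_i-x_j)\big)^{\theta}},\qquad K_\theta(a)=\frac{\prod_{j\le N}\Gamma(j\theta)}{\prod_r\prod_{j\le m_r}\Gamma(j\theta)} .$$
The number of pairs with $a_i>a_j$ is $\sum_{j\le N}j-\sum_r\sum_{j\le m_r}j$. Substituting $\Gamma(s)=\phi(s)s^se^{-s}$, we therefore get
\begin{equation}\label{Winf}
S_\theta(a,x)=c_\theta(a)\,e^{\theta W_\infty(a,x)}
\end{equation}
for a function $W_\infty$ which does not depend on $\theta$.

\begin{lemma}\label{infinity}
Let $a\in\Cc$. The ratio $R(a,x)=F_\theta(a,x)/S_\theta(a,x)$ tends to $1$ as $x\to\infty$ along $a$. If $\theta\ge1$, then $R\le1$ on $\Cc$.
\end{lemma}

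\begin{proof}
If $a$ has one block, then $R=1$. Otherwise we use induction on $N$. By continuity we may take $x$ strictly decreasing. Put $u_j=y_j-x_j$, and let $m$ be the size of the first block. To each block $T$ associate the measure
$$\Delta(x_T)^{1-2\theta}\Delta(y_T)\prod_{i,j\in T,\ j\ge2}|x_i-y_j|^{\theta-1}\prod_{j\in T,\ j\geq 2}e^{-\theta(a_1-a_j)u_j}\,dy_T$$
on the set $x_j<y_j<x_{j-1}$, where the upper constraint is dropped for the first index of $T$.

For the first block the total mass is $\Gamma(\theta)^m/\Gamma(m\theta)$, by (c). For any other block let
$$p_i=\prod_{j\in T}(y_j-x_i)\Big/\prod_{j\in T\setminus\{i\}}(x_j-x_i),\qquad i\in T .$$
This is a bijection onto the positive orthant with Jacobian $\Delta(y_T)/\Delta(x_T)$, and $\sum p_i=\sum u_j$. It turns the measure into $\prod_ip_i^{\theta-1}e^{-\theta(a_1-a_i)p_i}dp_i$.

Normalize these measures and take their product. Collecting the factors in \eqref{branch} gives
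\begin{equation}\label{Rrec}
R(a,x)=\E\Big[1_{y\prec x}\,R(a',y)\prod_{a_i>a_j}\chi_{ij}^{\theta-1}\Big],
\end{equation}
where
$$\chi_{1j}=\frac{x_1-y_j}{x_1-x_j},\qquad \chi_{ij}=\frac{(x_i-y_j)(y_i-x_j)}{(x_i-x_j)(y_i-y_j)}=1-\frac{u_iu_j}{(x_i-x_j)(y_i-y_j)}\quad(i\ge2).$$
For $y\prec x$ we have $0<1-u_j/(x_i-x_j)\le\chi_{ij}\le1$. The second claim follows.

Now let $x=ta+o(t)$, and consider the event that $u_j\le\sqrt t$ for all $j>m$. Its probability tends to $1$, because each sum $\sum_{j\in T}u_j$ over a later block has a fixed Gamma law. On this event $y\prec x$ for large $t$, and uniformly $\chi_{ij}\to1$ and $R(a',y)\to1$. By (a), the complement of this event contributes to \eqref{branch} at most $e^{\theta\ip ax-c\sqrt t}$, for some $c>0$. This is $o(S_\theta)$.
\end{proof}

\begin{lemma}\label{compare}
Let $a\in\Cc$, and let $f$ be a smooth positive symmetric function with $f(x)\le e^{\theta\ip ax}$ on $\Cc$. Suppose that $f/F_\theta(a,\cdot)$ tends to $c$ as $x\to\infty$ along $a$. If $L_\theta f\ge\theta^2|a|^2f$, then $f\le cF_\theta(a,\cdot)$. If $L_\theta f\le\theta^2|a|^2f$, then $f\ge cF_\theta(a,\cdot)$.
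\end{lemma}

\begin{proof}
In the first case $e^{-\theta^2|a|^2t}f(X_t)$ is a local submartingale. It is a true submartingale, since $\sup_{s\le t}|X_s|$ has Gaussian tails. Thus
$$f(x)\le e^{-\theta^2|a|^2t}\int_\Cc p_t(x,y)f(y)\,dy,$$
and for $F_\theta(a,\cdot)$ there is equality. For both functions the integrand, including the prefactor, is at most a power of $t$ times
$$\mathrm{const}\cdot\Delta(y)^{2\theta}\exp\Big(\frac{|x||y|}{2t}-\frac{|y-2\theta ta|^2}{4t}\Big).$$
So the region $|y-2\theta ta|>t^{2/3}$ contributes $o(1)$ as $t\to\infty$. On the remaining region $f/F_\theta\to c$ uniformly. The second case is the same, with the inequalities reversed.
\end{proof}

The next two lemmas concern $\beta=2$. Let $a$ be strictly decreasing, and let $\xi_1,\dots,\xi_N$ be any ordering of the coordinates of $x$. The $k$-th diagonal entry of $UAU^*$ is $Y_k=\sum_iy^k_i-\sum_iy_i^{k-1}$. We tilt the uniform law on patterns by $\exp(\sum_k\xi_kY_k)$. Then the gradient and the Hessian of $\Phi(a,\cdot)$ are the mean and the covariance of $Y$. The tilted law of the row $y^2$ does not depend on the ordering of $\xi_3,\dots,\xi_N$, as one sees by conjugating with a permutation matrix.

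\begin{lemma}\label{fkg}
Under the tilted law, increasing functions of the pattern are positively correlated, and the rows below the top one decrease stochastically as $\xi_N$ increases. Moreover $\partial_{x_q}\partial_{x_s}\Phi(a,x)\le0$ for all $a,x\in\R^N$ and $q\neq s$.
\end{lemma}

\begin{proof}
The set of patterns is closed under coordinatewise maxima and minima, and the density is log-linear on it. So the first claim is the FKG inequality \cite{KR}. The function $Y_N$ is decreasing, which gives the second claim. The function $Y_1$ is increasing, so $\Cov(Y_1,Y_N)\le0$. Taking $\xi_1=x_q$, $\xi_N=x_s$ gives the last claim for strictly decreasing $a$, and continuity gives it in general.
\end{proof}

The following lemma is the heart of the proof of Theorem \ref{main}.

\begin{lemma}\label{pair}
Let $a,x\in\Cc$ with $a_q=a_{q+1}$ and $x_q=x_{q+1}$. Put $V=\partial_{x_q}^2\Phi(a,x)$ and $\kappa=-\partial_{x_q}\partial_{x_{q+1}}\Phi(a,x)$. Then $0\le\kappa\le V\le2000\,(V-\kappa)$.
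\end{lemma}

\begin{proof}
Lemma \ref{fkg} and convexity give $0\le\kappa\le V$. By continuity it suffices to prove
\begin{equation}\label{goal}
V\le2000\,(V-\kappa)+\delta^2,\qquad\delta=a_q-a_{q+1},
\end{equation}
when $a$ is strictly decreasing and $x_q=x_{q+1}$ is the only coincidence in $x$. Translating $x$ changes $\Phi$ by a linear function, so we assume $x_q=x_{q+1}=0$. Below, $s$ runs over the indices other than $q,q+1$.

Take $\xi_1=\xi_2=0$ and write $(y_1,y_2)$ for the second row. Given this row, $Y_1$ is uniform on $[y_2,y_1]$ and $Y_2=y_1+y_2-Y_1$. Hence
\begin{equation}\label{moments}
\sigma^2:=\Var(y_1+y_2)=2(V-\kappa),\qquad\E(y_1-y_2)^2=6(V+\kappa).
\end{equation}

\emph{Step 1: $V+\kappa\le\delta^2/6+\sum_sx_s^{-2}$.} Replace $(x_q,x_{q+1})$ by $(\rho,-\rho)$, with small $\rho>0$. Independent Brownian motions started from the $x_i$, with drifts $a_i$, never collide with probability $e^{-\ip ax}\det(e^{a_ix_j})$ \cite{BBO}. The particles $q,q+1$ avoid each other with probability $1-e^{-2\delta\rho}$. Condition on this last event. Their distance becomes a one-dimensional diffusion, independent of their midpoint and of the other particles. Its paths can be coupled monotonically in $\rho$, and a wider pair collides with the others more easily. So the conditional probability of no collision is non-increasing in $\rho$. By (d) it is proportional to
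$$e^{\Phi(a,x)}\,\frac{\rho}{\sinh\delta\rho}\prod_s(x_s^2-\rho^2),$$
which is a smooth even function of $\rho$. The second derivative of its logarithm at $0$ is $2(V+\kappa)-\delta^2/3-2\sum_sx_s^{-2}$, and this must be non-positive.

\emph{Step 2: a formula for $\sigma^2$.} Fix $s$. Let $u(\xi,t)$ be the value of $\Phi(a,x)$ when $x_q$ is replaced by $\xi$ and $x_s$ by $t$. By (d), $(\xi-t)e^{u(\xi,t)}=f(\xi)g(t)-g(\xi)f(t)$ for some functions $f,g$. Hence $e^{u(t,t)}=(f'g-fg')(t)$, and differentiation gives
$$-\partial_\xi\partial_tu(\xi,t)=\frac{1-e^{u(\xi,\xi)+u(t,t)-2u(\xi,t)}}{(\xi-t)^2}.$$
Thus $-\partial_\xi\partial_tu(0,t)=h_s(t)/t^2$, where
$$h_s(t)=1-\exp\int_0^t\!\!\int_0^t\partial_1\partial_2u .$$
By Lemma \ref{fkg}, $h_s$ is non-negative, and it is non-decreasing in $|t|$ on each half-line. Let $\E_t$ refer to the tilted law with $x_s$ replaced by $t$. Since $\E_t(y_1+y_2)=2\partial_\xi u(0,t)$, and since the rows of the Hessian of $\Phi$ sum to zero,
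\begin{equation}\label{fay}
\frac d{dt}\E_t(y_1+y_2)=-\frac{2h_s(t)}{t^2},\qquad\sigma^2=2\sum_s\frac{h_s(x_s)}{x_s^2}.
\end{equation}

\emph{Step 3: a small $x_s$ makes the second row fluctuate.} Let $\bar y_i=\E y_i$, $\gamma=\bar y_1-\bar y_2>0$ and $D=|y_1-\bar y_1|+|y_2-\bar y_2|$. We claim that
\begin{equation}\label{spread}
\E_tD\ge\gamma/32\qquad\text{for }|t|\le1/\gamma .
\end{equation}
Take $\xi_3=t$ and condition on the third row $z$. The density of $(y_1,y_2)$ is then proportional to $(y_1-y_2)e^{-t(y_1+y_2)}$ on $[z_2,z_1]\times[z_3,z_2]$. Let $G$ be the part of this rectangle where $|y_i-\bar y_i|<\gamma/16$ for $i=1,2$.

Suppose that $z_2\le(\bar y_1+\bar y_2)/2$. Lowering $y_1$ by $\gamma/8$ and by $\gamma/4$ produces two copies of $G$ inside the rectangle, disjoint from $G$ and from each other. These shifts multiply the density by at least $\frac57e^{-1/4}>\frac12$. So $G$ has conditional probability at most $1/2$. In the opposite case we raise $y_2$ instead. This proves \eqref{spread}.

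\emph{Step 4: conclusion.} By Lemma \ref{fkg}, $\Cov(y_1,y_2)\ge0$. So $\Var y_1+\Var y_2\le\sigma^2$ and $\E(y_1-y_2)^2\le\gamma^2+\sigma^2$. If $\sigma>\gamma/100$, then \eqref{moments} gives $V+\kappa\le1667\sigma^2$.

Suppose now that $\sigma\le\gamma/100$. Then $\E D\le\sqrt2\,\sigma<\gamma/64$, so \eqref{spread} forces $|x_s|>1/\gamma$ for every $s$. Fix $s$ and let $t=\operatorname{sign}(x_s)/\gamma$. By Lemma \ref{fkg} with $\xi_N=x_s$, the laws of $y_1$ under $\E$ and $\E_t$ are stochastically ordered, and those of $y_2$ are ordered in the same direction. Monotone couplings and \eqref{fay} give
$$\frac\gamma{64}\le\E_tD-\E D\le\big|\E_t(y_1+y_2)-\E(y_1+y_2)\big|\le2h_s(x_s)\int_{1/\gamma}^\infty\frac{d\tau}{\tau^2}=2\gamma\,h_s(x_s).$$
Thus $h_s(x_s)\ge1/128$ for all $s$. By \eqref{fay}, $\sum_sx_s^{-2}\le64\sigma^2$, and Step 1 gives $V+\kappa\le\delta^2/6+64\sigma^2$.

In both cases \eqref{goal} follows from $\sigma^2=2(V-\kappa)$.
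\end{proof}

\begin{proof}[Proof of Theorem \ref{sandwich}]
We may assume $a\in\Cc$. By the Perron--Frobenius theorem $\lambda(x)$ is a simple eigenvalue with a positive eigenvector, and $\lambda(0)=0$. So $W=W(a,\cdot)$ is real analytic. It is symmetric and convex because $\lambda$ is, and $W(x)\le\ip ax$ on $\Cc$.

Let $\psi_t(\omega)=E_\theta(\theta\omega,tx)>0$. Multiply \eqref{dunkl} by $x_i$, sum over $i$, and use (a). This gives
$$t\,\frac{d\psi_t}{dt}=\theta H(tx)\psi_t,\qquad\psi_0=1 .$$
Hence $\frac d{dt}\log\|\psi_t\|_2\le\theta\lambda(tx)/t$, and by the Cauchy--Schwarz inequality
$$F_\theta(a,x)\le|\Omega(a)|^{-1/2}\|\psi_1\|_2\le e^{\theta W(x)} .$$
There is equality at $x=0$.

Let $v_t$ be the positive unit eigenvector of $H(tx)$. On $[0,1]$ we have $v_t'\ge-kv_t$ entrywise, with $k$ independent of $\theta$. So $\frac d{dt}\log\ip{v_t}{\psi_t}\ge\theta\lambda(tx)/t-k$. Together with the upper bound this yields
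\begin{equation}\label{freeze}
W(x)=\lim_{\theta\to\infty}\theta^{-1}\log F_\theta(a,x).
\end{equation}
The functions $w_\theta=\theta^{-1}\log F_\theta$ are convex, so they converge locally uniformly together with their gradients. They satisfy $Q(w_\theta)+\theta^{-1}\sum_i\partial_i^2w_\theta=|a|^2$. Passing to the limit in the sense of distributions, we get $Q(W)=|a|^2$ at points with distinct coordinates, hence everywhere. By \eqref{Q} and the convexity of $W$,
$$L_\theta e^{\theta W}\ge\theta^2|a|^2e^{\theta W}\qquad\text{for every }\theta>0 .$$

The second part of Lemma \ref{infinity}, with \eqref{cbounds}, \eqref{Winf} and \eqref{freeze}, gives $W\le W_\infty$ on $\Cc$. The first part and the upper bound give $\liminf(W-W_\infty)\ge-\theta^{-1}\log|\Omega(a)|$ along $a$, for every $\theta$. So $W-W_\infty\to0$, and $e^{\theta W}/F_\theta\to1/c_\theta(a)$ along $a$. The lower bound now follows from Lemma \ref{compare}, and this limit shows that its constant cannot be improved.
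\end{proof}

Theorem \ref{sandwich} implies
\begin{equation}\label{universal}
|\log F_\theta(a,x)-\theta\Phi(a,x)|\le\max(1,\theta)\log|\Omega(a)| .
\end{equation}
So the upper estimates in Theorems \ref{main} and \ref{small} need only be proved for $\beta=2$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $x^{(k)}\in\R^{kN}$ denote $x$ with every coordinate repeated $k$ times. For $a\in\Cc$ put $w(x)=\frac14\Phi(2a^{(2)},x^{(2)})$. We shall prove that
\begin{equation}\label{double}
-M_0/8\le w(x)-\Phi(a,x)\le3001\log|\Omega(a)|\qquad(x\in\R^N).
\end{equation}

Let $x$ be strictly decreasing, and let $U=\Phi(2a^{(2)},\cdot)$. Let $V_i,\kappa_i$ be the quantities of Lemma \ref{pair} for $U$ and the $i$-th pair of coordinates of $x^{(2)}$. At $x^{(2)}$, both first derivatives of $U$ in that pair equal $2\partial_iw$, and $\partial_i^2w=(V_i-\kappa_i)/2$. The divided difference of $\nabla U$ within the pair equals $V_i+\kappa_i$. So the equation $Q(U)+\sum_p\partial_p^2U=8|a|^2$, evaluated at $x^{(2)}$, becomes
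$$Q(w)+\frac14\sum_i(2V_i+\kappa_i)=|a|^2 .$$
By Lemma \ref{pair}, $\partial_i^2w\le\frac14(2V_i+\kappa_i)\le3000\,\partial_i^2w$. With $\theta_0=1/3000$, formula \eqref{Q} now gives
\begin{equation}\label{subsuper}
L_1e^{w}\le|a|^2e^{w},\qquad L_{\theta_0}e^{\theta_0w}\ge\theta_0^2|a|^2e^{\theta_0w}.
\end{equation}
By symmetry and continuity these hold everywhere. Also $w(x)\le\ip ax$ on $\Cc$.

By Lemma \ref{infinity}, as $x\to\infty$ along $a$ the difference $w-\Phi(a,\cdot)$ tends to
$$\ell(a)=\sum_{j\le N}d_j-\sum_r\sum_{j\le m_r}d_j,\qquad d_j=\frac14\log\frac{(2j-1)!\,(2j-2)!}{16^{\,j-1}\,(j-1)!^{\,4}} .$$
By Wallis' product, $e^{4d_j}$ decreases from $1$ to $2/\pi$. Matching the terms as in \eqref{cbounds}, we get $-M_0/8\le\ell(a)\le0$.

The first inequality of \eqref{subsuper} and Lemma \ref{compare} give $w\ge\Phi(a,\cdot)+\ell(a)$. This is the left half of \eqref{double}. Next, $e^{\theta_0w}/F_{\theta_0}$ tends along $a$ to $e^{\theta_0\ell(a)}c_1^{\theta_0}/c_{\theta_0}\le|\Omega(a)|$. The second inequality of \eqref{subsuper}, Lemma \ref{compare} and Theorem \ref{sandwich} give
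$$w\le W+3000\log|\Omega(a)|\le\Phi(a,\cdot)+3001\log|\Omega(a)| .$$
This proves \eqref{double}.

Now let
$$\Phi_j=4^{-j}\Phi\big(2^jNa^{(2^j)},b^{(2^j)}\big)=4^{-j}\log I^{(2)}_{2^jN}(A\otimes1_{2^j},B\otimes1_{2^j}).$$
By \eqref{GZ}, $\Phi_j\to N^2\tilde I(\mu_A,\mu_B)$. Passing from $a$ to $a^{(k)}$ multiplies both $M_0$ and $\Ent$ by $k$. So \eqref{double} gives
$$-2^{-j}M_0/8\le\Phi_{j+1}-\Phi_j\le3001\cdot2^{-j}\Ent(a).$$
Summing over $j\ge0$, we obtain
$$-6002\,\Ent(a)\le\log I_N^{(2)}(A,B)-N^2\tilde I(\mu_A,\mu_B)\le M_0/4 .$$
With \eqref{universal} this proves \eqref{maineq} and the second item.

For the first item take $b=ta$ and let $t\to\infty$. Then $\Phi_{j+1}-\Phi_j$ tends to $4^{-j}\ell(a^{(2^j)})$. By dominated convergence $\log I_N^{(2)}-N^2\tilde I$ has a limit in $[0,M/4]$. By Lemma \ref{infinity} and \eqref{Winf}, $\log I_N^{(\beta)}-\theta\log I_N^{(2)}$ tends to $\log c_\theta(a)-\theta\log c_1(a)$. By \eqref{cbounds} this is within $C_\beta M$ of $\frac{\theta-1}2\log|\Omega(a)|$. Finally $|\Omega(a)|=N!/(N-M)!\ge(N/e)^M$.
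\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume $B\neq0$. Put $n=N-M$, $\alpha=Na$, $K=\|A\|\|B\|$ and $\Lambda=\log(N(2+K)/M)>1$. Since $\log N\le2M\Lambda$, by \eqref{universal} we may take $\beta=2$. Write $f(s;x)=\Phi((s,0,\dots,0),x)$ in any dimension, and let $G_i=nJ(\alpha_i/n,b_i,\nu)$ for $i\notin Z$.

\emph{Rank one estimates.} Let $a_i>0$ and $s=\alpha_i$. We claim that
\begin{equation}\label{rankone}
\begin{gathered}
|G_i-NJ(a_i,b_i,\nu)|\le CM\Lambda,\\
f(s;b_i,b_Z)\le G_i+CM\Lambda,\qquad f(s;b_i,b_{i+1},\dots,b_N)\ge G_i-CM\Lambda .
\end{gathered}
\end{equation}
For $t>0$ we have $J(t,b_i,\nu)=tb_i+g(t)$, where
$$g(t)=\inf_{v>0}\Big\{v-1-\int\log\big(v+t(b_i-x)\big)d\nu(x)\Big\}.$$
The function $g$ is convex and non-increasing, $g(0)=0$, and $g(a_i)\ge-1-\log(1+2K)$. So $Ng(a_i)\le ng(s/n)\le ng(a_i)$, which gives the first claim.

Observe that
$$G_i=\inf_{z>b_i}\Big\{sz-\sum_{j\in Z}\log\big(s(z-b_j)\big)\Big\}+n\log n-n .$$
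In rank one, $F_\theta$ is the expectation of $e^{\theta s\ip px}$, where $p$ has the Dirichlet$(\theta,\dots,\theta)$ law. Take $\theta=1$ and enlarge the simplex to the orthant. For every $z>b_i$ this gives
$$e^{f(s;b_i,b_Z)}\le n!\,e^{sz}\prod_{j\in Z}\big(s(z-b_j)\big)^{-1},$$
and the second claim follows from Stirling's formula.

Now let $x=(b_i,\dots,b_N)$, which has $m=N-i+1$ coordinates. By Theorem \ref{sandwich}, \eqref{freeze} and Laplace's method, every probability vector $p$ satisfies
$$f(s;x)\ge s\ip px+\sum_j\log(mp_j)-\log m .$$
Let $z\ge b_i$ attain the infimum in $G_i$. Put $p_j^*=1/(s(z-b_j))$ for $j\in Z$. These numbers sum to at most $1$, with equality if $z>b_i$. Give the remaining mass to the index $i$. Then $s\ip{p^*}x+\sum_{j\in Z}\log(np_j^*)=G_i$.

Let $p$ be the mixture of $p^*$ and the uniform vector on the $m-n$ indices outside $Z$, the latter with weight $(m-n)/(m+2s\|B\|)$. Then $s\ip px\ge s\ip{p^*}x-M$. Moreover $mp_j\ge np_j^*$ on $Z$, and $mp_j\ge(1+4K)^{-1}$ outside $Z$. This proves the third claim. The case $a_i<0$ is symmetric under $(A,B)\mapsto(-A,-B)$, with $b_1,\dots,b_i$ in the third claim.

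\emph{Lower bound.} By Lemma \ref{fkg} the function $\Phi(\cdot,b)$ is submodular, and it vanishes at $0$. Hence
$$\Phi(\alpha,b)\ge\Phi(\max(\alpha,0),b)+\Phi(\min(\alpha,0),b).$$
For the first term we argue as in \cite{CS}. In \eqref{branch} we have $y_j\ge b_j$, and $F_1(a',\cdot)$ is non-decreasing when $a'\ge0$. Iterating gives
$$\Phi(\max(\alpha,0),b)\ge\sum_{a_i>0}f(\alpha_i;b_i,\dots,b_N).$$
The second term is symmetric, and \eqref{rankone} completes the lower bound.

\emph{Upper bound.} For strictly decreasing $\alpha,b$ the matrix $(e^{\alpha_ib_j})$ is totally positive. Its principal minors $D_S$ therefore satisfy Koteljanskii's inequality $D_{S\cup T}D_{S\cap T}\le D_SD_T$ \cite{FJ}. It follows that
$$D_{\{1,\dots,N\}}/D_Z\le\prod_{i\notin Z}D_{Z\cup\{i\}}/D_Z .$$
Apply (d), let $\alpha_Z\to0$, and use $\prod_{j=n}^{N-1}(j!/n!)\le N^{\binom M2}$. We obtain
\begin{equation}\label{kotel}
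\Phi(\alpha,b)\le\sum_{i\notin Z}f(\alpha_i;b_i,b_Z)+\sum_{i<j;\ i,j\notin Z}\log\frac{N}{(\alpha_i-\alpha_j)(b_i-b_j)} .
\end{equation}
By continuity this holds for all $\alpha,b\in\Cc$ with $\alpha_Z=0$.

Let $r_i$ be the distance from $i$ to $Z$, multiplied by the sign of $a_i$. We apply \eqref{kotel} to $\alpha+\eta r$ and $b+\varepsilon r$, where $\eta=1/\|B\|$ and $\varepsilon=1/(N\|A\|+M\eta)$. We have $|\partial_{\alpha_i}\Phi|\le\|b\|_\infty$ and $|\partial_{b_i}\Phi|\le\|\alpha\|_\infty$. So the perturbation changes $\Phi$ by at most $2M^2$ and each $f$ by at most $2M$. Since $1/(\eta\varepsilon)=NK+M$, the last sum in \eqref{kotel} becomes at most
$$\binom M2\log\big(N(NK+M)\big)-2\sum_{k<M}\log k!\le\binom M2\log\frac{N(NK+M)}{M^2}+CM^2\le CM^2\Lambda .$$
Now \eqref{rankone} completes the upper bound.

\emph{Optimality.} Let $A=B=\sqrt K\,P$, where $P$ is a projection of rank $M$ and $K\ge1$. Then $J(a_i,b_i,\nu)=K-1-\log K$ for $i\notin Z$. We have $\Tr UPU^*P=\sum_{i\le M}(1-u_i)$, where $u\in[0,1]^M$ has the Jacobi density, proportional to $\Delta(u)^2\prod u_i^{N-2M}$. Hence
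$$I_N^{(2)}(A,B)=K_1(a)\,e^{MNK}(NK)^{-Mn}\;\mathbb P\big(\|\Xi\|^2\le NK\big),$$
where $\Xi$ is a standard complex Gaussian $M\times n$ matrix. The constant is identified by letting $K\to\infty$ in Lemma \ref{infinity}. The probability is at least $1/2$ when $K$ exceeds an absolute constant. By Stirling's formula,
$$\log K_1(a)=\big(Mn+\tfrac12M^2\big)\log N-MN-\tfrac12M^2\log M+O(M^2).$$
Therefore
$$\log I_N^{(2)}(A,B)-N\sum_{i\notin Z}J(a_i,b_i,\nu)=\frac{M^2}2\log\frac{NK^2}M+O(M^2),$$
which is of order $M^2\Lambda$ for large $K$.
\end{proof}

\section{Concluding remarks}

Collins and \'Sniady connected the two scalings by exchanging the limits $N\to\infty$ and $M/N\to0$. Theorem \ref{main} shows that no limit is needed: at each finite $N$ the full rank functional already describes every rank, including rank one with outliers. The last example shows that the additive formula \eqref{HK} can fail as soon as $M$ is proportional to $N$.

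The constants in \eqref{maineq} do not depend on $\beta$. So for bounded matrices with converging spectral measures, $(\theta N^2)^{-1}\log I_N^{(\beta)}$ tends to $\tilde I$ even if $\beta$ varies with $N$, provided that $\beta N/\log N\to\infty$.

One point remains open. For $\beta=2$ the error in Theorem \ref{main} lies between $-CM\log(eN)$ and $M/4$, and we do not know whether the logarithm is needed. The lower bound could be replaced by $0$ if one could prove $F_1(2a^{(2)},x^{(2)})\le F_1(a,x)^4$. This inequality holds at $x=0$ and at infinity along $a$, but we have not proved it in general. Finally, our arguments use positivity throughout and do not apply to complex eigenvalues.

\end{document}
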